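\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{LMP Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{oss}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lt}{in_\prec}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}

\title[Squarefree monomials and orthogonal flag varieties]{Squarefree monomials and the diagonal of orthogonal flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

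\begin{document}

\begin{abstract}
In 1998 Lakshmibai, Mehta and Parameswaran conjectured that $G/P\times G/P$ has a Frobenius splitting which vanishes to the largest possible order along the diagonal. This is known in types $A$ and $C$. We prove it in the remaining classical types $B$ and $D$, for every parabolic subgroup and every odd characteristic. The splitting comes from an explicit product of determinants, which becomes the square of a squarefree monomial in coordinates given by Euler angles. It follows that the blow-up of the diagonal is globally $F$-regular. In every positive characteristic we also obtain a splitting of $G/P$ which vanishes to the largest possible order at a point.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be an algebraically closed field of characteristic $p>0$ and let $Z$ be a smooth irreducible variety over $\K$. The $\OO_Z$-linear maps $F_*\OO_Z\to\OO_Z$ are identified with the sections $\varphi$ of $\omega_Z^{1-p}$ (see \cite[\S1.3]{BK}), and $\varphi$ is a \emph{Frobenius splitting} if $\varphi(1)=1$. Along a smooth subvariety of codimension $\ell$, a splitting can vanish to order at most $\ell(p-1)$.

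\begin{defn}[\textbf{Maximal multiplicity}]
Let $Y\subset Z$ be a smooth irreducible closed subvariety of codimension $\ell$. A Frobenius splitting $\varphi\in H^0(Z,\omega_Z^{1-p})$ has \emph{maximal multiplicity} along $Y$ if $\ord_Y(\varphi)=\ell(p-1)$.
\end{defn}

Let $G$ be a semisimple group and $P$ a parabolic subgroup (always reduced). Lakshmibai, Mehta and Parameswaran introduced this notion in \cite{LMP}, where they proposed the following.

\begin{conj}
The variety $G/P\times G/P$ has a Frobenius splitting of maximal multiplicity along the diagonal.
\end{conj}

They showed that in odd characteristic it implies Wahl's conjecture \cite{Wa} on the surjectivity of Gaussian maps, which Kumar \cite{Ku} had proved in characteristic zero. The known cases of the LMP Conjecture are these.

\begin{thm}\label{known}
The LMP Conjecture holds in the following cases.
\begin{enumerate}[label=(\roman*)]
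\item \cite{MP,LRS,BL,Pe} $G/P$ is minuscule, or $G/P$ is cominuscule and $p\neq2$.
\item \cite{LT} $G$ is of type $A$.
\item \cite{Th} $G$ is of type $C$.
\item \cite{Ha} $G$ is of type $G_2$ and $p\geq 11$.
\end{enumerate}
\end{thm}

For orthogonal groups, apart from coincidences in low rank, this list contains only quadrics and maximal isotropic Grassmannians. In this paper we treat all orthogonal flag varieties.

Main Theorem \ref{M2} below uses the mechanism behind Knutson ideals \cite{Kn,CV,Se}: if the leading term of a polynomial $f$ is the product of all the variables, then $f^{p-1}$ defines a Frobenius splitting. Seccia \cite{Se} applied it to Hankel matrices, whose entries are repeated, by taking for $f$ a product of two determinants whose leading terms interlace and use each variable exactly once. The entries of an isotropic frame are not independent either, and two interlacing families of determinants also occur in the proof of Main Theorem \ref{M1}. There a squarefree monomial appears only after a generically finite change of coordinates, and after taking a square root.

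In Section 2 we check that the leading term criterion survives these two operations, and we collect what we need about maximal multiplicity. In Section 3 we construct the splitting and prove our main result (see Theorem \ref{diag} and Corollary \ref{allP}).

\begin{mthm}\label{M1}
Let $p$ be odd and let $G$ be simple of type $B$ or $D$. Then the LMP Conjecture holds for every parabolic subgroup $P$ of $G$.
\end{mthm}

Together with Theorem \ref{known}, this settles the conjecture for all classical groups in odd characteristic. As a consequence, the blow-up of the diagonal is globally $F$-regular and the tangent bundle of $G/P$ is Frobenius split (see Corollary \ref{conseq}). By reduction modulo $p$, we also find that for complete orthogonal flag varieties over $\mathbb C$ the blow-up of the diagonal is log Fano (see Corollary \ref{char0}).

We do not settle the conjecture for $p=2$ or for exceptional groups. However, a direct computation of leading terms gives its one-point analogue in types $B$ and $D$ with no restriction on $p$ (see Theorem \ref{point}).

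\begin{mthm}\label{M2}
Let $p$ be any prime and let $G$ be simple of type $B$ or $D$. Then every $G/P$ has a Frobenius splitting of maximal multiplicity at a point.
\end{mthm}

Two ingredients are borrowed. The use of determinants formed from both flags, as sections vanishing to high order on the diagonal, comes from \cite{LT,Th}. The formula for the invariant volume form in Euler angles goes back to Hurwitz \cite{Hu}.

\section{Splittings from squarefree monomials}

This section contains the general tools. Throughout, $Z$ is a smooth irreducible variety over $\K$.

\subsection{Leading terms after a change of coordinates}

For a list $x=(x_1,\dots,x_d)$ we write $dx=dx_1\wedge\dots\wedge dx_d$. Let $\sigma\in H^0(Z,\omega_Z^{-2})$ and let $z=(z_1,\dots,z_n)$ be indeterminates over $\K(Z)$. Choose a separating transcendence basis $x$ of $\K(Z)$, write $\sigma=h\,(dx)^{-2}$, and set
$$\widehat\sigma:=h\cdot(z_1\cdots z_n)^2\,(dx\wedge dz)^{-2}.$$
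This does not depend on $x$. Our goal is the following criterion.

\begin{prop}\label{crit}
Let $p$ be odd. Suppose that a rational function field $\K(t_1,\dots,t_M)$ is a finite separable extension of $\K(Z)(z)$, and that
$$\widehat\sigma=f^2\,(dt)^{-2}$$
for a polynomial $f\in\K[t_1,\dots,t_M]$ with leading monomial $\lt(f)=t_1\cdots t_M$ for some term order $\prec$. Then a scalar multiple of $\sigma^{(p-1)/2}$ is a Frobenius splitting of $Z$.
\end{prop}

The proof rests on a standard fact. Let $L$ be a function field over $\K$ with separating transcendence basis $x=(x_1,\dots,x_d)$. Every $h\in L$ is uniquely of the form $\sum h_\alpha^p x^\alpha$ with $\alpha\in\{0,\dots,p-1\}^d$, and we put $\Tr_x(h):=h_{(p-1,\dots,p-1)}$.

\begin{prop}[{see \cite[\S1.3]{BK}}]\label{cartier}
The map $L\to L$ attached to $\varphi=h\,(dx)^{1-p}$ is $g\mapsto\Tr_x(hg)$. It depends only on $\varphi$, and not on the separating transcendence basis $x$.
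\end{prop}

\begin{proof}[Proof of Proposition \ref{crit}]
Put $\varphi=\sigma^{(p-1)/2}$ and $\Phi=\widehat\sigma^{(p-1)/2}$. Both $(x,z)$ and $t$ are separating transcendence bases of $\K(t)$, so by Proposition \ref{cartier} we may compute $\Phi(1)$ with either of them. The first gives
$$\Phi(1)=\Tr_{x,z}\big(h^{(p-1)/2}(z_1\cdots z_n)^{p-1}\big)=\Tr_x\big(h^{(p-1)/2}\big)=\varphi(1).$$
The second gives $\Phi(1)=\Tr_t(f^{p-1})$. A monomial which is not killed by $\Tr_t$ is divisible by $(t_1\cdots t_M)^{p-1}=\lt(f^{p-1})$. Hence the only such monomial occurring in $f^{p-1}$ is the leading one. Therefore $\varphi(1)$ is a nonzero constant, and we can rescale $\varphi$ so that $\varphi(1)=1$.
\end{proof}

\subsection{Maximal multiplicity}

Let $Y\subset Z$ be a smooth irreducible closed subvariety of codimension $\ell$. The next two lemmas are essentially contained in \cite{LT}. We include their short proofs.

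\begin{lem}\label{val}
A Frobenius splitting $\varphi$ of $Z$ satisfies $\ord_Y(\varphi)\leq \ell(p-1)$. Equality holds if and only if
\begin{equation}\label{ineq}
p\cdot\ord_Y(\varphi(g))\geq\ord_Y(g)\qquad\text{for all } g\in\OO_{Z,Y}.
\end{equation}
\end{lem}

\begin{proof}
Choose local coordinates $(x,y)$ at a point of $Y$ such that $Y$ is defined by $y_1=\dots=y_\ell=0$. Write $\varphi=h\,(dx\wedge dy)^{1-p}$ and $\Tr=\Tr_{x,y}$. For $u\in\OO_{Z,Y}$ the element $\Tr(y^\alpha u)$ is divisible by $\prod_j y_j^{\lfloor\alpha_j/p\rfloor}$. It follows that
$$p\cdot\ord_Y(\Tr(hg))\geq\ord_Y(h)+\ord_Y(g)-\ell(p-1).$$
Taking $g=1$ gives $\ord_Y(h)\leq\ell(p-1)$, and in case of equality we get \eqref{ineq}.

Now assume $\ord_Y(h)<\ell(p-1)$. Write $h=\sum h_{\alpha\beta}^p\,y^\alpha x^\beta$, with $h_{\alpha\beta}\in\OO_{Z,Y}$ and all exponents smaller than $p$. For some term we have $p\cdot\ord_Y(h_{\alpha\beta})+|\alpha|<\ell(p-1)$. Let
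$$g=\prod_j y_j^{p-1-\alpha_j}\prod_i x_i^{p-1-\beta_i}.$$
Then $\varphi(g)=h_{\alpha\beta}$ and $\ord_Y(g)=\ell(p-1)-|\alpha|$, so \eqref{ineq} fails.
\end{proof}

\begin{lem}\label{push}
Let $q\colon Z\to Z'$ be a smooth proper morphism of smooth varieties with $q_*\OO_Z=\OO_{Z'}$, and assume that $Y'=q(Y)$ is smooth. If $Z$ has a splitting of maximal multiplicity along $Y$, then $Z'$ has one along $Y'$.
\end{lem}

\begin{proof}
Since $q_*\OO_Z=\OO_{Z'}$, a splitting $\varphi$ of $Z$ induces a splitting $\varphi'$ of $Z'$ with $q^*(\varphi'(g))=\varphi(q^*g)$. Since $q$ is smooth, the normal bundle of $Y$ surjects onto the pull-back of the normal bundle of $Y'$. Hence $\OO_{Z',Y'}\to\OO_{Z,Y}$ induces an injection of associated graded rings, that is, $\ord_Y(q^*g)=\ord_{Y'}(g)$. Thus \eqref{ineq} passes from $\varphi$ to $\varphi'$.
\end{proof}

\section{Orthogonal flag varieties}

Let $m\geq3$, and put
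$$n=\lfloor m/2\rfloor,\qquad r=\lfloor (m-1)/2\rfloor.$$
Fix a nondegenerate quadratic form on $\K^m$, whose elements we write as rows. Denote by $X$ the variety of flags $F_1\subset\dots\subset F_r$ of totally isotropic subspaces with $\dim F_k=k$. This is the complete flag variety of type $B_n$ if $m=2n+1$, and of type $D_n$ if $m=2n$.

Let $\LL_k$ be the line bundle on $X$ with fibre $(\det F_k)^*$. Set $d_k=2$ for $k\leq n-1$, and $d_n=1$ if $m$ is odd, so that $d_k$ is defined for $1\leq k\leq r$. The sum of the positive roots is
$$\sum_{k=1}^r(m-2k)\varepsilon_k=\sum_{k=1}^r d_k(\varepsilon_1+\dots+\varepsilon_k),$$
and there are $\sum_{k=1}^r(m-2k)$ of them. Hence
\begin{equation}\label{can}
\omega_X^{-1}\cong\bigotimes_{k=1}^r\LL_k^{d_k},\qquad N:=\dim X=\sum_{k=1}^r k\,d_k.
\end{equation}
We fix this isomorphism. We write $\Delta\subset X\times X$ for the diagonal and $\II_\Delta$ for its ideal sheaf.

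\subsection{The diagonal in odd characteristic}

Let $p$ be odd. We use the bilinear form $(v,w)=\sum_j v_jw_j$ on $\K^m$.

Given $(F,F')\in X\times X$, choose vectors with $F_k=\langle u_1,\dots,u_k\rangle$ and $F'_k=\langle u'_1,\dots,u'_k\rangle$ for all $k$. Consider the $2k\times m$ matrix with rows
$$u_1,\ u_1',\ u_2,\ u_2',\ \dots,\ u_k,\ u_k'.$$
For $2k\leq j\leq m$, let $D_{k,j}$ be its maximal minor on the columns $1,\dots,2k-1,j$. This is a global section of $\LL_k\boxtimes\LL_k$. We define
\begin{equation}\label{sigma}
\sigma:=\prod_{k=1}^{r}D_{k,2k}^2\ \cdot\ \prod_{k=1}^{n-1}\Big(\sum_{j=2k}^m D_{k,j}^2\Big).
\end{equation}
By \eqref{can}, $\sigma$ is a global section of $\omega_{X\times X}^{-2}$.

\begin{thm}\label{diag}
A scalar multiple of $\sigma^{(p-1)/2}$ is a Frobenius splitting of $X\times X$ of maximal multiplicity along $\Delta$.
\end{thm}

The order of vanishing is easy to find. To show that we have a splitting, we first lift $\sigma$ to the group $\SO_m$ and then write it in Euler angles.

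\subsubsection{Lifting to the group}

For $g\in\SO_m$ and $1\leq j\leq i\leq m$, let $g_{[i,j]}$ be the submatrix of $g$ on the first $i$ rows and the first $j$ columns. We will work with the Gram determinants
$$W_{i,j}(g):=\det\big(g_{[i,j]}^{\mathsf T}\,g_{[i,j]}\big),\qquad W_{i,0}(g):=1.$$
Those that matter are indexed by
$$\mathcal S:=\{(2k,2k):1\leq k\leq r\}\cup\{(2k,2k-1):1\leq k\leq n-1\}.$$
Let $\mu=\bigwedge_{i>j}(g^{-1}dg)_{ij}$ be the invariant volume form of $\SO_m$. We write $\doteq$ for equality up to a factor in $\K^*$.

Fix $\iota\in\K$ with $\iota^2=-1$. If $g\in\SO_m$ has rows $g_1,\dots,g_m$, then the vectors
\begin{equation}\label{frames}
u_k=g_{2k-1}+\iota g_{2k},\qquad u'_k=g_{2k-1}-\iota g_{2k}\qquad(1\leq k\leq r)
\end{equation}
define a pair of isotropic flags $\pi(g)\in X\times X$. The morphism $\pi$ is the orbit map of the pair $\pi(1)$, for the action of $\SO_m$ on the right. The stabilizers of the two flags in $\pi(1)$ are opposite Borel subgroups, whose scheme-theoretic intersection is the maximal torus $T=\SO_2^n\cong\mathbb G_m^n$. So $\pi$ is a $T$-torsor over a dense open subset $U\subset X\times X$.

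Such a torsor is Zariski locally trivial. A local trivialization gives fibre coordinates $z=(z_1,\dots,z_n)$ with $\K(\SO_m)=\K(X\times X)(z)$. Using them, we form $\widehat\sigma$ as in Section 2.

\begin{lem}\label{lift}
We have $\displaystyle\widehat\sigma\doteq\Big(\prod_{(i,j)\in\mathcal S}W_{i,j}\Big)\,\mu^{-2}$.
\end{lem}

\begin{proof}
The determinant $\Gamma_k=\det\big((u_a,u'_b)\big)_{a,b\leq k}$ is a section of $\LL_k\boxtimes\LL_k$, so $\gamma=\prod_k\Gamma_k^{d_k}$ is a section of $\omega_{X\times X}^{-1}$. On the vectors \eqref{frames} we have $\Gamma_k=2^k$. Hence $\gamma^{-1}$ is a nowhere vanishing top form on $U$.

Changing the trivialization multiplies each $z_i$ by a unit coming from the base. This does not affect the form
$$\pi^*(\gamma^{-1})\wedge\frac{dz}{z_1\cdots z_n},$$
which is therefore a nowhere vanishing top form on the whole of $\SO_m$. A connected semisimple group has only constant units, so this form is a nonzero multiple of $\mu$. Thus
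$$\widehat\sigma\doteq\pi^*(\sigma/\gamma^2)\,\mu^{-2}.$$

It remains to evaluate $\sigma$ on the vectors \eqref{frames}. Fix $k$, and let $C$ be the matrix formed by the first $2k$ rows of $g$, with columns $C_1,\dots,C_m$. Let $y\in\K^{2k}$ be the column vector of signed maximal minors of $g_{[2k,2k-1]}$, so that
$$\det(C_1,\dots,C_{2k-1},C_j)=y^{\mathsf T}C_j.$$
Then $y^{\mathsf T}C_j=0$ for $j<2k$, while $D_{k,j}=(-2\iota)^k\,y^{\mathsf T}C_j$ for $j\geq 2k$. In particular $D_{k,2k}^2\doteq W_{2k,2k}$. Since $CC^{\mathsf T}$ is the identity matrix, we also get
$$\sum_{j=2k}^mD_{k,j}^2\doteq y^{\mathsf T}CC^{\mathsf T}y=y^{\mathsf T}y=W_{2k,2k-1},$$
where the last equality is the Cauchy--Binet formula.
\end{proof}

\subsubsection{Euler angles}

Let $\mathbb S$ be the affine conic $c^2+s^2=1$. It carries the nowhere vanishing form $\theta=c\,ds-s\,dc$, which satisfies $dc=-s\theta$ and $ds=c\theta$. Take one copy of $\mathbb S$ for each pair $(a,b)$ with $1\leq b\leq a\leq m-1$, with coordinates $c_{ab},s_{ab}$ and form $\theta_{ab}$. The number of copies is $M=\binom m2=\dim\SO_m$.

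The following formulas are classical over the real numbers. We give an algebraic proof.

\begin{lem}\label{euler}
There is a morphism $\psi\colon\mathbb S^M\to\SO_m$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\displaystyle\psi^*W_{i,j}=\prod_{a\geq i,\ b\leq j}c_{ab}^2$ \ for $1\leq j\leq i\leq m$;
\item $\displaystyle\psi^*\mu=\pm\bigwedge_{a,b}c_{ab}^{\,a-b}\,\theta_{ab}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $m$, starting from the trivial case $m=1$. In this proof vectors are columns, and $e_1,\dots,e_m$ is the standard basis. Abbreviate $c_a=c_{a1}$, $s_a=s_{a1}$ and $\theta_a=\theta_{a1}$. Put $w_1=e_1$ and, for $1\leq a\leq m-1$,
$$w_{a+1}=c_aw_a+s_ae_{a+1},\qquad h_a=-s_aw_a+c_ae_{a+1}.$$
Each step is a plane rotation. Hence $(w_i,h_1,\dots,h_{i-1})$ is an orthonormal basis of $\langle e_1,\dots,e_i\rangle$, and the matrix $R$ with columns $w_m,h_1,\dots,h_{m-1}$ lies in $\SO_m$.

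Let $g'\in\SO_{m-1}$ be the matrix given by the induction hypothesis, where the copy of $\mathbb S$ with index $(a,b)$, $b\geq2$, plays the role of the one with index $(a-1,b-1)$. We define $\psi$ by
$$g=R\cdot\diag(1,g').$$

(i) Consider the projection onto the first $i$ coordinates. It sends $w_m$ to $\big(\prod_{a\geq i}c_a\big)w_i$. It fixes $h_a$ if $a<i$, and it sends $h_a$ to a multiple of $w_i$ if $a\geq i$. So, in the orthonormal basis $(w_i,h_1,\dots,h_{i-1})$, the columns of $g_{[i,j]}$ form the matrix
$$\begin{bmatrix}\prod_{a\geq i}c_a&*\\[2pt] 0&g'_{[i-1,j-1]}\end{bmatrix}.$$
Every nonzero $j$-minor of this matrix uses the first row. By the Cauchy--Binet formula,
$$W_{i,j}(g)=\Big(\prod_{a\geq i}c_a^2\Big)\,W_{i-1,j-1}(g'),$$
and (i) follows by induction.

(ii) From $dw_{a+1}=h_a\theta_a+c_a\,dw_a$ we get
$$dw_m=\sum_{a=1}^{m-1}\Big(\prod_{a'>a}c_{a'}\Big)h_a\,\theta_a.$$
The first column of $g^{-1}dg$ is $\diag(1,g')^{-1}R^{\mathsf T}dw_m$. Since $\det g'=1$, the wedge product of its last $m-1$ entries is
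$$\bigwedge_a\Big(\prod_{a'>a}c_{a'}\Big)\theta_a=\bigwedge_a c_a^{\,a-1}\theta_a.$$
The entries of $dR$ are combinations of $\theta_1,\dots,\theta_{m-1}$. Modulo these forms, the lower right block of size $m-1$ of $g^{-1}dg$ equals $g'^{-1}dg'$. So (ii) also follows by induction.
\end{proof}

We can now see how the two families of factors in \eqref{sigma} interlace.

\begin{proof}[Proof of Theorem \ref{diag}]
By Lemma \ref{euler}(ii) we have $\psi^*\mu\neq0$. Hence $\psi$ is generically \'etale, and $\K(\mathbb S^M)$ is a finite separable extension of $\K(\SO_m)=\K(X\times X)(z)$. By Lemmas \ref{lift} and \ref{euler}, in this extension
\begin{equation}\label{mono}
\widehat\sigma\doteq\Big(\bigwedge_{a,b}c_{ab}^{\,a-b-\nu_{ab}}\,\theta_{ab}\Big)^{-2},
\qquad \nu_{ab}:=\#\{(i,j)\in\mathcal S: i\leq a,\ j\geq b\}.
\end{equation}

We claim that $\nu_{ab}$ is either $a-b$ or $a-b+1$. A pair $(i,j)\in\mathcal S$ is determined by $j$: we have $i=j$ if $j$ is even, and $i=j+1$ if $j$ is odd. Moreover every $j\in\{1,\dots,m-1\}$ occurs, except $j=2n-1$. So $\nu_{ab}$ counts the integers $j$ with $b\leq j\leq a$, leaving out $j=2n-1$ and, when $a$ is odd, $j=a$. Since $a\leq m-1\leq 2n$, an odd $a$ with $a\geq 2n-1$ must be equal to $2n-1$. Thus at most one integer is left out, which proves the claim.

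Therefore each factor in \eqref{mono} is either $\theta_{ab}$ or $\theta_{ab}/c_{ab}$. Each of the functions $c+\iota s$ and $(1+s)/c$ generates the function field of $\mathbb S$, and
$$\frac{dt}{t}=\iota\,\theta\quad\text{for } t=c+\iota s,\qquad\qquad
\frac{dt}{t}=\frac{\theta}{c}\quad\text{for } t=\frac{1+s}{c}.$$
Choosing the appropriate one on each copy of $\mathbb S$, we obtain $\K(\mathbb S^M)=\K(t_1,\dots,t_M)$ and
$$\widehat\sigma\doteq(t_1\cdots t_M)^2\,(dt)^{-2}.$$
By Proposition \ref{crit}, a scalar multiple $\varphi$ of $\sigma^{(p-1)/2}$ is a Frobenius splitting of $X\times X$.

Finally, choose a frame $u_1,\dots,u_r$ of the tautological flag over an open subset of $X$, and use the same frame on both factors of $X\times X$. Then the entries of $u'_a-u_a$ lie in $\II_\Delta$. Subtracting rows, we see that $D_{k,j}\in\II_\Delta^k$. By \eqref{can} and \eqref{sigma},
$$\ord_\Delta(\sigma)\geq 2\sum_{k=1}^rk\,d_k=2N.$$
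So $\ord_\Delta(\varphi)\geq N(p-1)$, and equality holds by Lemma \ref{val}.
\end{proof}

\subsection{Partial flags, blow-ups and characteristic 0}

The next statement contains Main Theorem \ref{M1}.

\begin{cor}\label{allP}
Let $p$ be odd and let $G$ be a semisimple group whose simple factors are of type $A$, $B$, $C$ or $D$. Then the LMP Conjecture holds for every $G/P$.
\end{cor}

\begin{proof}
Suppose that $G$ is simple of type $B$ or $D$. The projection $X\times X\to G/P\times G/P$ is smooth and proper with connected fibres, and it maps the diagonal onto the diagonal. So the statement follows from Theorem \ref{diag} and Lemma \ref{push}. Types $A$ and $C$ are covered by Theorem \ref{known}.

In general, $G/P$ is a product of flag varieties of simple groups. The exterior product of the splittings of the factors is a splitting, and its order along the diagonal is the sum of their orders.
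\end{proof}

Recall that a normal variety $V$ is \emph{globally $F$-regular} if, for every effective divisor $D$, the map $\OO_V\to F^e_*\OO_V(D)$ splits for some $e>0$. This property passes to open subsets, and it holds for flag varieties \cite{LRT}. We will use the following criterion \cite[Theorem 3.9]{SS}: if $\OO_V\to F_*\OO_V(D)$ splits for one effective divisor $D$, and $V\setminus D$ is globally $F$-regular, then so is $V$.

\begin{cor}\label{conseq}
Let $G$ and $p$ be as in Corollary \ref{allP}. Let $V$ be the blow-up of $G/P\times G/P$ along the diagonal, with exceptional divisor $E$. Then:
\begin{enumerate}[label=(\alph*)]
\item $V$ is Frobenius split compatibly with $E$, and it is globally $F$-regular;
\item the total space of the tangent bundle of $G/P$ is Frobenius split.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\ell=\dim G/P$ and let $\varphi$ be a splitting of maximal multiplicity along the diagonal. The two splittings are obtained from $\varphi$ as in \cite{LMP,LT}.

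(a) The relative canonical divisor of the blow-up is $(\ell-1)E$. So $\varphi$ gives a section of $\omega_V^{1-p}$ vanishing to order $p-1$ along $E$. It is a splitting, since it is one on a dense open set, and it is compatible with $E$ by Lemma \ref{val}. Because it vanishes along $E$, it also splits $\OO_V\to F_*\OO_V(E)$. As $V\setminus E$ is open in a flag variety, the criterion above applies.

(b) If $\II$ is the ideal sheaf of the diagonal, the tangent bundle is the relative spectrum of $\bigoplus_{a\geq0}\II^a/\II^{a+1}$. By \eqref{ineq}, $\varphi$ induces maps $\II^{pa}/\II^{pa+1}\to\II^a/\II^{a+1}$. Together with the zero map in the degrees not divisible by $p$, they form a splitting.
\end{proof}

Formula \eqref{sigma} does not involve $p$. This allows us to return to characteristic zero.

\begin{cor}\label{char0}
Let $X$ be the complete flag variety of $\SO_m(\mathbb C)$, with $m\geq4$, and let $V$ be the blow-up of $X\times X$ along $\Delta$. Then $V$ is log Fano. In particular, its Cox ring is finitely generated.
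\end{cor}

\begin{proof}
Define $\sigma$ over $\mathbb C$ by \eqref{sigma}. As before $\ord_\Delta(\sigma)\geq 2N$, so $\sigma$ gives a section of $\omega_V^{-2}$ vanishing at least twice along the exceptional divisor $E$. All these objects are defined over a finitely generated subring of $\mathbb C$, and their general reductions modulo $p$ are the ones considered in Theorem \ref{diag}. In particular $\sigma\neq0$.

Let $\Theta$ be half of the divisor of $\sigma$ on $V$. Then $K_V+\Theta\sim_{\mathbb Q}0$ and $\Theta\geq E$. In a general reduction, $(p-1)\Theta$ is the divisor of a Frobenius splitting, so the pair $(V,\Theta)$ is of $F$-pure type. Such pairs are log canonical \cite{HW}.

Let $H$ be the pull-back to $V$ of the ample divisor $-K_{X\times X}$, so that $-K_V=H-(N-1)E$. Choose a rational number $0<\delta<1$ such that $H-\delta E$ is ample. For a small rational $\epsilon>0$, set
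$$\Theta'=(1-\epsilon)\Theta-\epsilon(N-1-\delta)E.$$
Then $0\leq\Theta'\leq(1-\epsilon)\Theta$. Since $V$ is smooth and $(V,\Theta)$ is log canonical, the pair $(V,\Theta')$ is klt. Moreover $-(K_V+\Theta')\sim_{\mathbb Q}\epsilon(H-\delta E)$ is ample, so $V$ is log Fano. Smooth projective log Fano varieties have finitely generated Cox rings by \cite[Corollary 1.3.2]{BCHM}.
\end{proof}

\subsection{A point in any characteristic}

Now let $p$ be arbitrary. We use the split quadratic form $\sum_{a=1}^n v_av_{m+1-a}$, to which we add $v_{n+1}^2$ if $m$ is odd. Let $o\in X$ be the standard flag.

A flag near $o$ is spanned by the rows of a unique $r\times m$ matrix $u=(u_{ac})$ with $u_{aa}=1$ and $u_{ac}=0$ for $c<a$. The entries $u_{ac}$ with $a<c$ generate the maximal ideal $\mathfrak m$ of $\OO_{X,o}$. Among them we single out the $N$ entries
$$x_{ac}:=u_{ac},\qquad a<c,\quad a+c\leq m.$$
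The rows of $u$ are isotropic and pairwise orthogonal. Modulo $\mathfrak m^2$ these conditions read
\begin{equation}\label{rep}
u_{a,m+1-a}\equiv0,\qquad u_{a,m+1-b}\equiv-x_{b,m+1-a}\quad(b<a).
\end{equation}
So the $x_{ac}$ are local coordinates at $o$. To first order, $u$ is a matrix of variables with repetitions, as in the Hankel case of \cite{Se}.

For $2\leq j\leq m-1$, put $k=\lfloor j/2\rfloor$ and let $f_j\in H^0(X,\LL_k)$ be the Pl\"ucker coordinate given by the minor of $u$ on the rows $1,\dots,k$ and the columns $j-k+1,\dots,j$. Each $k$ arises from exactly $d_k$ values of $j$. Hence $f=\prod_jf_j$ is a section of $\omega_X^{-1}$.

\begin{thm}\label{point}
The section $f$ vanishes to order $N$ at $o$. Its form $\overline f\in\K[x_{ac}]$ of degree $N$ satisfies $\lt(\overline f)=\prod x_{ac}$ for a suitable term order. Consequently, a scalar multiple of $f^{p-1}$ is a Frobenius splitting of $X$ of maximal multiplicity at $o$.
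\end{thm}

\begin{proof}
Since $j-k+1>k$, all the entries of the submatrix defining $f_j$ lie in $\mathfrak m$. So $f_j\in\mathfrak m^k$, and its form $\overline f_j$ of degree $k$ is the same minor of the linear part of $u$. By \eqref{can}, $f\in\mathfrak m^N$ and $\overline f=\prod_j\overline f_j$.

Give $x_{ac}$ the weight $(c-a)^2$, and let $\prec$ be a term order refining this weight. By \eqref{rep}, the linear part of the entry in any position $(a,c)$ with $a<c$ is either zero or, up to sign, a variable of weight $(c-a)^2$. By the rearrangement inequality, the antidiagonal is the only term of a minor with the largest total weight. The antidiagonal of $\overline f_j$ occupies the positions $(a,j+1-a)$ with $1\leq a\leq k$, and these carry the variables $x_{a,j+1-a}$ because $j+1\leq m$. Thus
$$\lt(\overline f_j)=\prod_{a<c,\ a+c=j+1}x_{ac},\qquad\qquad \lt(\overline f)=\prod_{a<c,\ a+c\leq m}x_{ac}.$$

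In particular, $\prod x_{ac}^{p-1}$ has nonzero coefficient in the local expansion of $f^{p-1}$ at $o$. This means that the function $f^{p-1}(1)$, the image of $1$ under the map attached to $f^{p-1}$, does not vanish at $o$. It is constant because $X$ is projective. So a scalar multiple of $f^{p-1}$ is a splitting, and its order at $o$ is $N(p-1)$.
\end{proof}

Main Theorem \ref{M2} follows by applying Lemma \ref{push} to the projection $X\to G/P$.

\begin{oss}
The assumption $p\neq2$ enters Theorem \ref{diag} in two places. We need an orthonormal basis, and the sums of squares in \eqref{sigma} appear in the splitting with exponent $(p-1)/2$. We do not know whether the LMP Conjecture holds for all orthogonal flag varieties in characteristic $2$.
\end{oss}

\begin{thebibliography}{BCHM}

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. D. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

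\bibitem[BK]{BK} M. Brion, S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progress in Mathematics 231, Birkh\"auser, 2005.

\bibitem[BL]{BL} J. Brown, V. Lakshmibai, \emph{Wahl's conjecture for a minuscule $G/P$}, arXiv:0809.2086.

\bibitem[CV]{CV} A. Conca, M. Varbaro, \emph{Square-free Gr\"obner degenerations}, Invent. Math. 221 (2020), 713--730.

\bibitem[Ha]{Ha} C. Hague, \emph{The induced PBW filtration, Frobenius splitting of double flag varieties, and Wahl's conjecture}, arXiv:1309.0468.

\bibitem[HW]{HW} N. Hara, K.-i. Watanabe, \emph{$F$-regular and $F$-pure rings vs. log terminal and log canonical singularities}, J. Algebraic Geom. 11 (2002), 363--392.

\bibitem[Hu]{Hu} A. Hurwitz, \emph{\"Uber die Erzeugung der Invarianten durch Integration}, Nachr. Ges. Wiss. G\"ottingen (1897), 71--90.

\bibitem[Kn]{Kn} A. Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

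\bibitem[Ku]{Ku} S. Kumar, \emph{Proof of Wahl's conjecture on surjectivity of the Gaussian map for flag varieties}, Amer. J. Math. 114 (1992), 1201--1220.

\bibitem[LMP]{LMP} V. Lakshmibai, V. B. Mehta, A. J. Parameswaran, \emph{Frobenius splittings and blow-ups}, J. Algebra 208 (1998), 101--128.

\bibitem[LRS]{LRS} V. Lakshmibai, K. N. Raghavan, P. Sankaran, \emph{Wahl's conjecture holds in odd characteristics for symplectic and orthogonal Grassmannians}, arXiv:0710.3470.

\bibitem[LRT]{LRT} N. Lauritzen, U. Raben-Pedersen, J. F. Thomsen, \emph{Global $F$-regularity of Schubert varieties with applications to $\mathcal D$-modules}, J. Amer. Math. Soc. 19 (2006), 345--355.

\bibitem[LT]{LT} N. Lauritzen, J. F. Thomsen, \emph{Maximal compatible splitting and diagonals of Kempf varieties}, arXiv:1004.2847.

\bibitem[MP]{MP} V. B. Mehta, A. J. Parameswaran, \emph{On Wahl's conjecture for the Grassmannians in positive characteristic}, Internat. J. Math. 8 (1997), 495--498.

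\bibitem[Pe]{Pe} N. Perrin, \emph{Spherical varieties and Wahl's conjecture}, arXiv:1202.3236.

\bibitem[SS]{SS} K. Schwede, K. E. Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. 224 (2010), 863--894.

\bibitem[Se]{Se} L. Seccia, \emph{Knutson ideals and determinantal ideals of Hankel matrices}, J. Pure Appl. Algebra 225 (2021), 106788.

\bibitem[Th]{Th} J. F. Thomsen, \emph{A proof of Wahl's conjecture in the symplectic case}, arXiv:1009.0479.

\bibitem[Wa]{Wa} J. Wahl, \emph{Gaussian maps and tensor products of irreducible representations}, Manuscripta Math. 73 (1991), 229--259.

\end{thebibliography}

\end{document}
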